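\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{asmps}[thm]{Assumptions}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[The self-adjointness threshold of general-relativistic hydrogen]
{On the self-adjointness threshold of general-relativistic hydrogen:
arbitrary vacuum laws, and nuclei without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines when the Dirac Hamiltonian of a test electron with anomalous magnetic moment $\mu_a$ is essentially self-adjoint on the electrostatic spacetime of a nucleus with negative bare mass. Kiessling, Tahvildar-Zadeh, and Toprak treated spherically symmetric spacetimes with $g_{tt}g_{rr}=-1$ and power-law singularities. Their conditions on the exponents are replaced here by a necessary and sufficient integral test, which needs neither power laws nor this form of the metric. For every non-linear vacuum law with a Maxwell limit and the dominant energy property, the test reduces to
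$\kappa\mu_a^2\ge\frac94G\hbar^2/c^2$,
where $\kappa$ is the strong-field limit of the ratio of the energy density to Maxwell's. The Bopp--Land\'e--Thomas--Podolsky vacuum is classified as well. Finally, the same inequality is shown to be necessary and sufficient without any spatial symmetry, for any finite number of charged singularities which have a smooth conformal boundary.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{State of affairs}

The Reissner--Weyl--Nordstr\"om (RWN) spacetime of a nucleus has a naked singularity of bare mass $-\infty$. Cohen and Powers \cite{CP} found that a Dirac electron needs a boundary condition there. Belgiorno, Martellini, and Baldicchi \cite{BMB} showed that an anomalous magnetic moment $\mu_a$ removes this need precisely when $|\mu_a|\ge\frac32\sqrt G\hbar/c$. In flat spacetime every $\mu_a\ne0$ gives essential self-adjointness, by a theorem of Behncke; see \cite{GST}.

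A non-linear electromagnetic vacuum law softens the singularity \cite{TZ}. Balasubramanian \cite{Bal} proved essential self-adjointness for vanishing bare mass, $\mu_a=0$, and laws which behave like Born's in strong fields. Negative bare mass was taken up by Kiessling, Tahvildar-Zadeh, and Toprak \cite{KTT}. They assume spherical symmetry, $g_{tt}g_{rr}=-1$, and, as $r\searrow0$, the behavior
\begin{equation}\label{power}
m(r)\sim-C_\alpha r^{-\alpha},\qquad \phi(r)\sim C''_\beta+C'_\beta r^{-\beta}\qquad(\alpha\ge0,\ \beta\le1)
\end{equation}
of the mass function and the electric potential. For $\mu_a=0$ they prove that essential self-adjointness fails. For $\mu_a\neq0$, given a power bound on the remainder in $\phi$, they find that it fails if $2\beta<1+\alpha$, holds if $2\beta>1+\alpha$, and holds for $2\beta=1+\alpha$ once $|\mu_a|$ reaches an explicit value. The later papers \cite{KTT2,KKLT} concern the RWN black hole interior and the RWN point spectrum.

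\subsection{Terra incognita}

Three questions remain. First, a general vacuum law does not produce power laws, and one would like to read off the answer from the law itself. Second, the Bopp--Land\'e--Thomas--Podolsky (BLTP) vacuum violates $g_{tt}g_{rr}=-1$. Its treatment is posed as a problem in \cite{KTT}, and Amorim \cite{Am} has since constructed BLTP spacetimes of finite field energy.

Third, all the results above rest on separation of variables, so they do not tell whether the threshold survives a deformation of the nucleus or the presence of a second one. Nenciu, Nenciu, and Obermeyer \cite{NNO} have symmetry-free confinement criteria for potentials which anticommute with the Dirac symbol, and for perturbations of these. The anomalous moment term is not of that kind, since it commutes with the tangential part of the symbol.

\subsection{This paper}

We address all three questions. Theorem~\ref{th:test} is an exact integral test in spherical symmetry. It applies, in particular, whenever the bare mass is negative, the dominant energy condition holds, and the electric field has one sign near the nucleus. From it we deduce that for every vacuum law in the class of \cite{TZ,KTT} the Hamiltonian is essentially self-adjoint if and only if the bare mass vanishes or
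\begin{equation}\label{main}
\kappa\,\mu_a^2\ \ge\ \frac94\,\frac{G\hbar^2}{c^2}
\end{equation}
(Theorem~\ref{th:laws}). The number $\kappa\in[0,1]$, defined in \eqref{kappa}, depends only on the law. For BLTP spacetimes with negative bare mass the criterion is again \eqref{main}, with a $\kappa$ which depends on the solution (Theorem~\ref{th:BLTP}).

We then drop the symmetry. Theorem~\ref{th:nosym} extends the trichotomy of \cite{KTT}, as an equivalence, to singularities with a smooth conformal boundary of arbitrary shape. Theorem~\ref{th:univ} shows that Einstein's equations turn this criterion into \eqref{main}, with the case of equality included.

Section~\ref{sec:ST} describes the spacetimes. Sections~\ref{sec:sph} and~\ref{sec:nosym} treat the Hamiltonian with and without spherical symmetry, and Section~\ref{sec:sum} lists what is left open. The Appendix contains the analysis of the BLTP field equations.

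\section{Electrostatic spacetimes with negative bare mass}\label{sec:ST}

From now on we use Gaussian units with $\hbar=c=m_{\rm e}=1$. The line element is $-N^2dt^2+g$, and the electric field is $E=-d\phi/N$. The letters $C,c_0$ denote positive constants, and $\asymp$ means that a ratio is bounded above and away from zero.

\subsection{Spherical symmetry}

Let $g=f^{-2}dr^2+r^2g_{\mathbb S^2}$ with $f^2=1-2Gm(r)/r$. The radial field strength is $E=-f\phi'/N$.

\begin{asmps}\label{assS}
For some $r_0>0$:
\begin{itemize}
\item $N$ and $f$ are continuous and positive on $(0,\infty)$ and tend to $1$ at $\infty$, and $\phi\in C^1$;
\item $\sup_{(0,r_0]}m<0$;
\item $\int_0^{r_0}N_*^2\,\frac{dr}{Nf}<\infty$, where $N_*(r):=\max_{[r,r_0]}N$.
\end{itemize}
\end{asmps}

The second item says that the bare mass is negative. It gives $f^{-2}\le Cr$ on $(0,r_0]$. Since also $N_*\ge N(r_0)$, we have
\begin{equation}\label{finite}
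\int_0^{r_0}\frac{dr}{rf}<\infty,\qquad\int_0^{r_0}\frac{dr}{Nf}<\infty .
\end{equation}
The third item clearly holds if $N\asymp f\asymp r^{-s}$ near $0$ for some $s>0$, and so in the setting of \cite{KTT}. It also follows from the dominant energy condition.

\begin{lemm}\label{lem:DEC}
Let $N,m\in C^1$ satisfy the first two items. If the energy density $\varepsilon$ and the radial pressure $P$ obey $|P|\le\varepsilon$ on $(0,r_0]$, then the third item holds.
\end{lemm}

\begin{proof}
Einstein's equations $m'=4\pi r^2\varepsilon$ and $N'/N=G(m+4\pi r^3P)/(rf)^2$ give
\[
\Big(\log\frac Nf\Big)'=\frac{4\pi Gr(\varepsilon+P)}{f^2}\ge0,\qquad
\big(\log (Nf)\big)'=\frac{G\,[2m+4\pi r^3(P-\varepsilon)]}{r^2f^2}<0 .
\]
Writing $N^2=(N/f)(Nf)$, we obtain $N_*(r)^2\le (N/f)(r_0)\,(Nf)(r)$.
\end{proof}

\subsection{The vacuum laws}

Following \cite{TZ}, a \emph{non-linear vacuum law} is a function $\zeta\in C^1(0,\infty)$, with $\zeta(0):=0$, such that
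\begin{equation}\label{law}
\lim_{u\to0}\zeta(u)/u=1,\qquad 0<u\zeta'(u)\le\zeta(u)\quad(u>0).
\end{equation}
These are conditions (R1) and (R2) of \cite{KTT}; their condition (R3) is not needed. If $D$ is the displacement field and $u=|D|^2/2$, then $E=\zeta'(u)D$ and $4\pi\varepsilon=\zeta(u)$. By \eqref{law} the ratio $\zeta(u)/u$ is non-increasing, so the limit
\begin{equation}\label{kappa}
\kappa:=\lim_{u\to\infty}\zeta(u)/u\in[0,1]
\end{equation}
exists. Maxwell's law $\zeta(u)=u$ is allowed and has $\kappa=1$. The Born--Infeld law has $\kappa=0$. The spherically symmetric solution with ADM mass $M$ and charge $Q\ne0$ has $N=f$, $P=-\varepsilon$, and
\begin{equation}\label{TZ}
u=\frac{Q^2}{2r^4},\qquad m(r)=M-\int_r^\infty\zeta(u(s))s^2ds,\qquad E=\frac{Q}{r^2}\,\zeta'(u).
\end{equation}
If there is no horizon, that is, if $f^2>0$ everywhere, the bare mass $m_0:=m(0^+)$ lies in $[-\infty,0]$.

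The BLTP field with Bopp length $\ell$ is a Maxwell field minus a Proca field of mass $1/\ell$. Its stress tensor is the difference of their stress tensors. Denote the Proca potential by $\phi_{\rm P}$ and its field strength by $\Pi/r^2$, and put $S=N/f$. The field equations then give $E=(Q-\Pi)/r^2$ and
\begin{equation}\label{BLTP}
\begin{aligned}
\phi_{\rm P}'&=-\frac{S\Pi}{r^2},&\qquad \Pi'&=-\frac{r^2\phi_{\rm P}}{\ell^2Nf},\\
2m'&=\frac{Q^2-\Pi^2}{r^2}-\frac{r^2\phi_{\rm P}^2}{\ell^2N^2},&\qquad
\frac{S'}S&=-\frac{Gr\phi_{\rm P}^2}{\ell^2N^2f^2}.
\end{aligned}
\end{equation}
The next lemma is proved in the Appendix.

\begin{lemm}\label{lem:BLTP}
Let a solution of \eqref{BLTP} with $Q\ne0$ satisfy the first two items of Assumptions~\ref{assS}. Then $\Pi_0:=\Pi(0^+)$ exists, $|\Pi_0|\le|Q|$, and as $r\searrow0$, for some constant $m_1$,
\[
N\asymp f,\qquad m=-\frac{Q^2-\Pi_0^2}{2r}+m_1+O(r^2),\qquad E=\frac{Q-\Pi_0}{r^2}+O(r).
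\]
\end{lemm}

\subsection{Nuclei without symmetry}

By \eqref{finite}, a spherical singularity of negative bare mass lies at finite distance in the metric $g/r^2$. Conformally it is thus a boundary surface. This suggests the following definition, modelled on the regular zero area singularities of Bray and Jauregui \cite{BJ}, which correspond to $q=2$.

\begin{asmps}\label{assG}
Space is the interior $\Sigma$ of a smooth spin $3$-manifold with compact non-empty boundary, and $g$, $N>0$, $\phi$ are smooth on $\Sigma$. Moreover:
\begin{itemize}
\item the complement of an open collar of the boundary is complete for the metric $g/N^2$;
\item near each boundary component $Y$ the function $\rho:=1/N$ is smooth up to $Y$, with $\rho=0$ and $d\rho\ne0$ on $Y$, and
\[
g=\rho^{2q}\bar g,\qquad\phi=\phi_Y+\rho^{-p}\Phi ,
\]
where the Riemannian metric $\bar g$ and the function $\Phi$ are smooth up to $Y$;
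\item the constants $\phi_Y,p,q$ may depend on $Y$ and satisfy $q>0$, $p<q+2$; if $p>1$, then $\Phi$ has no zero on $Y$.
\end{itemize}
\end{asmps}

The exponents in \eqref{power} correspond to $q=2/(1+\alpha)$ and $p=2\beta/(1+\alpha)$. Hence $p<q+2$ means $\beta<2+\alpha$, which contains the range of \cite{KTT}. The RWN spacetime has $p=q=1$. The Hoffmann (Born--Infeld) spacetime with $m_0<0$ has $p=0$, $q=2$.

The Majumdar--Papapetrou solutions \cite{HH} of the Einstein--Maxwell equations give examples without symmetry:
\[
N=U^{-1},\quad g=U^2d\mathbf s^2,\quad\phi=\frac{U^{-1}-1}{\sqrt G},\qquad
U=1+\sum_{j=1}^n\frac{GM_j}{|\mathbf s-\mathbf s_j|}.
\]
Here at least one $M_j$ is negative, $0$ is a regular value of $U$, and $\Sigma$ is the unbounded component of $\{U>0\}$.

\section{The Dirac Hamiltonian for a spherical nucleus}\label{sec:sph}

Let $\cD_g$ be the Dirac operator of $(\Sigma,g)$ on two-component spinors, and let $\cl$ denote the skew-adjoint Clifford multiplication. The Hamiltonian of a test electron with charge $-e$ is
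\begin{equation}\label{H}
H=N^{1/2}\begin{bmatrix}1&\cD_g-\mu_a\cl(E)\\ \cD_g+\mu_a\cl(E)&-1\end{bmatrix}N^{1/2}-e\phi ,
\end{equation}
defined on smooth compactly supported bi-spinors in $L^2(\Sigma,g)$. In spherical symmetry we identify it, as in \cite{CP,BMB,KTT}, with the direct sum over $k\in\mathbb Z\setminus\{0\}$ of $2|k|$ copies of
\[
K_k=\begin{bmatrix}N-e\phi&N\big(\frac kr+\mu_aE-f\partial_r\big)\\[2pt]
N\big(\frac kr+\mu_aE+f\partial_r\big)&-N-e\phi\end{bmatrix}
\quad\text{on }C_c^\infty(0,\infty)^2\subset L^2\Big(\frac{dr}{Nf}\Big)^2 .
\]

\subsection{An exact integral test}

Define
\[
W(r):=|\mu_a|\int_r^{r_0}\frac{|E|}{f}\,ds=|\mu_a|\int_r^{r_0}\frac{|\phi'|}{N}\,ds,
\qquad I:=\int_0^{r_0}\ex^{2W(r)}\frac{dr}{Nf}.
\]

\begin{thm}\label{th:test}
Let Assumptions~\ref{assS} hold.
\begin{itemize}
\item[(a)] If $I<\infty$, every $K_k$ has deficiency indices $(1,1)$. This is the case for $\mu_a=0$, whatever the potential $\phi$.
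\item[(b)] If $I=\infty$ and $\phi$ is monotone near $0$, every $K_k$ is essentially self-adjoint.
\end{itemize}
\end{thm}

No bound on the growth of $\phi$ or of $m$ is assumed.

\begin{proof}
We use Weyl's alternative \cite[Thms.~5.6, 5.7]{Wei}. An endpoint is in the limit circle case if and only if all solutions of $K_k\psi=0$ are square integrable near it, and both deficiency indices equal the number of such endpoints. With $\sigma_3=\operatorname{diag}(1,-1)$ the equation reads
\begin{equation}\label{ode}
\psi'=\Big(\frac{\mu_a\phi'}N-\frac k{rf}\Big)\sigma_3\psi+
\frac1{Nf}\begin{bmatrix}0&N+e\phi\\N-e\phi&0\end{bmatrix}\psi .
\end{equation}
Wronskians are constant and $\int^\infty dr/(Nf)=\infty$, so $\infty$ is in the limit point case.

(a) The term $e\phi$ enters \eqref{ode} antisymmetrically. Therefore
$|(\log|\psi|)'|\le|W'|+|k|/(rf)+1/f$ for non-zero solutions. By \eqref{finite}, $|\psi|\le C\ex^W$ on $(0,r_0]$, and $0$ is in the limit circle case. If $\mu_a=0$, then $I<\infty$ by \eqref{finite}.

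(b) Shrink $r_0$ so that $\phi$ is monotone on $(0,r_0]$. By \eqref{finite}, $I=\infty$ forces $\mu_a\ne0$ and $W(0^+)=\infty$. Suppose that all solutions are square integrable near $0$. Put
$h=\exp\big(\sigma_3\int_0^r\frac{k\,ds}{sf}\big)\psi$, so that $|h|\asymp|\psi|$. We have $|\phi|\le|\phi(r_0)|+N_*W/|\mu_a|$. After exchanging the components if necessary, \eqref{ode} therefore becomes
\begin{equation}\label{Rbound}
h'=W'\sigma_3h+Rh,\qquad R\text{ off-diagonal},\qquad |R|\le C(2+W)\frac{N_*}{Nf}.
\end{equation}

The main point is that $R$ must be integrable. Let $(h_{ij})$ be a real fundamental matrix of determinant $1$, and set
\[
\Lambda=\sum_{j=1,2}\big(|h_{1j}|+|h_{2j}|\big),\qquad X=\sum_{j=1,2}\big(|h_{1j}|-|h_{2j}|\big).
\]
Then $\Lambda\ge1$, $|X|\le\Lambda$, and, since $W'\le0$, $-X'\ge(|W'|-|R|)\Lambda$ almost everywhere. Hence
\[
-\Big(\frac X{2+W}\Big)'\ \ge\ \frac{|W'|\Lambda}{2+W}\Big(1-\frac1{2+W}\Big)-\frac{|R|\Lambda}{2+W}
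\ \ge\ \frac{|W'|}{2(2+W)}-C\frac{\Lambda N_*}{Nf}.
\]
The last term is integrable, because $\Lambda$ and $N_*$ both belong to $L^2((0,r_0),dr/(Nf))$. Integrating over $(r,r_0)$ gives
\[
\frac{\Lambda(r)}{2+W(r)}\ge\tfrac12\log(2+W(r))-C .
\]
So $2+W\le\Lambda$ near $0$, and \eqref{Rbound} yields $|R|\le C\Lambda N_*/(Nf)\in L^1$ there.

We finish with Levinson's argument \cite{Lev}. Choose $r_1$ with $\int_0^{r_1}|R|\le\frac14$. Let $h$ be the solution for which $y:=\ex^{-W}h$ equals $(1,0)^T$ at $r_1$. Then
\[
y(r)=(1,0)^T-\int_r^{r_1}\operatorname{diag}\big(1,\ex^{2W(s)-2W(r)}\big)R(s)y(s)\,ds .
\]
The diagonal matrix has norm $1$. Thus $|y|\le\frac43$, and then $|y_1|\ge\frac23$, on $(0,r_1]$. So $|h|\ge\frac23\ex^W$, and the square integrability of $h$ contradicts $I=\infty$.
\end{proof}

\subsection{Non-linear vacuum laws}

\begin{thm}\label{th:laws}
Let $\zeta$ satisfy \eqref{law}, and suppose that the spacetime \eqref{TZ} has no horizon. Then $H$ is essentially self-adjoint if and only if
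\[
m_0=0\qquad\text{or}\qquad\kappa\mu_a^2\ge\tfrac94G .
\]
Otherwise every $K_k$ has deficiency indices $(1,1)$.
\end{thm}

\begin{proof}
Put $\eta(r)=\zeta(u)/u$ with $u=Q^2/(2r^4)$. The function $\eta$ is non-decreasing, with limits $\kappa$ at $0$ and $1$ at $\infty$, and
\[
m'=\frac{Q^2\eta}{2r^2},\qquad 0<\zeta'(u)=\eta-\tfrac14r\eta'\le\eta .
\]

\emph{Case $m_0=0$.} Since $\zeta$ increases and there is no horizon,
\[
\frac{Q^2\eta}{6r}=\frac{r^3}3\zeta(u(r))\le m(r)<\frac r{2G}.
\]
So $f\le1$ and $|E|\le\min\{3/(G|Q|),|Q|/r^2\}$, and $\phi$ is bounded. As in \cite{Bal}, we may drop the bounded terms $f$, $e\phi$, $\mu_afE$ from $K_k$. The remaining expression annihilates a solution of modulus
$\exp\big(|k|\int_r^1\frac{ds}{sf}\big)\ge r^{-1}$ on $(0,1)$, which is not square integrable. Both endpoints are thus in the limit point case.

If $m_0<0$, then Lemma~\ref{lem:DEC} and both parts of Theorem~\ref{th:test} apply, and it remains to evaluate $I$.

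\emph{Case $m_0<0$, $\kappa=0$.} For small $r$ we have $m(2r)<0$, so $-m(r)\ge\int_r^{2r}m'\ge Q^2\eta(r)/(4r)$. Hence $f^2\ge GQ^2\eta/(2r^2)$ and $r|E|/f\le\sqrt{2\eta/G}\to0$. Thus $W=o(|\log r|)$. Since $f^{-2}\le Cr$, we get $I<\infty$ for every $\mu_a$.

\emph{Case $\kappa>0$.} Let $\bar\eta(r)=r\int_r^\infty\eta(s)s^{-2}ds$. Then $\kappa\le\bar\eta\le1$, $\bar\eta(0^+)=\kappa$, $\eta=\bar\eta-r\bar\eta'$, and $r^2f^2=GQ^2\bar\eta+O(r)$. In particular $m_0=-\infty$. We obtain
\[
\sqrt G\,\frac{|E|}f=\frac{\zeta'(u)}{r\sqrt{\bar\eta}}+O(1)
=\frac{\sqrt{\bar\eta}}r-2\big(\sqrt{\bar\eta}\big)'-\frac{\eta'}{4\sqrt{\bar\eta}}+O(1).
\]
The integrals of the last three terms over $(r,r_0)$ stay bounded; for the term with $\eta'$ this uses the monotonicity of $\eta$. So $I=\infty$ exactly when
\[
\int_0^{r_0}r^2\exp\Big(\frac{2|\mu_a|}{\sqrt G}\int_r^{r_0}\sqrt{\bar\eta(s)}\,\frac{ds}s\Big)dr=\infty .
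\]
If $2|\mu_a|\sqrt{\kappa/G}\ge3$, the integrand is at least $c_0/r$, because $\bar\eta\ge\kappa$. Otherwise it is $O(r^{\delta-1})$ for some $\delta>0$, because $\bar\eta\to\kappa$.
\end{proof}

\begin{rmk}
The theorem covers the growth $\zeta\sim u^{3/4}$, which is set aside in \cite{KTT}. It also covers $\zeta(u)=u/\log(\ex+u)$, for which no $\mu_a$ suffices, although this law differs from Maxwell's only by a logarithm. Since $\kappa\le1$, no law \eqref{law} lowers the RWN threshold when $m_0<0$. In particular, the regime $2\beta>1+\alpha$ of \cite{KTT}, in which every $\mu_a\ne0$ suffices, is not realized by any of these laws.
\end{rmk}

\subsection{The BLTP vacuum}

\begin{thm}\label{th:BLTP}
In the situation of Lemma~\ref{lem:BLTP} put $\kappa=(Q-\Pi_0)/(Q+\Pi_0)\in[0,\infty]$. Then $H$ is essentially self-adjoint if and only if $\kappa\mu_a^2\ge\frac94G$, where $\infty\cdot0:=0$. In particular, it is never essentially self-adjoint if $\phi$ is bounded near the nucleus.
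\end{thm}

\begin{proof}
By Lemma~\ref{lem:BLTP}, $N\asymp f\asymp r^{-1}$ if $|\Pi_0|<|Q|$, and $N\asymp f\asymp r^{-1/2}$ otherwise. So Assumptions~\ref{assS} hold. If $\Pi_0=Q$, which is exactly the case of bounded $\phi$, then $W$ is bounded and $I<\infty$. In the other cases $\phi$ is monotone near $0$. If $|\Pi_0|<|Q|$, then $|E|/f=\sqrt{\kappa/G}\,r^{-1}+O(1)$, so the integrand of $I$ is $\asymp r^{2-2|\mu_a|\sqrt{\kappa/G}}$. If $\Pi_0=-Q$, then $|E|/f\asymp r^{-3/2}$, so $I=\infty$ if and only if $\mu_a\ne0$. Now apply Theorem~\ref{th:test}.
\end{proof}

\section{The Dirac Hamiltonian without symmetry}\label{sec:nosym}

Under Assumptions~\ref{assG}, call a boundary component $Y$ \emph{shielded} if
\[
p>1\ \text{ and }\ \mu_a\ne0,\qquad\text{or}\qquad p=1\ \text{ and }\ \min_Y|\mu_a\Phi|\ge1+\tfrac q2 .
\]
For \eqref{power} with $p=1$ one has $\Phi|_Y=C'_\beta/\sqrt{2GC_\alpha}$, and the last inequality is the sufficient condition of \cite{KTT}.

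\begin{thm}\label{th:nosym}
Under Assumptions~\ref{assG}, $H$ is essentially self-adjoint if and only if every boundary component is shielded. Otherwise its deficiency indices are $(\infty,\infty)$.
\end{thm}

We first bring $H$ into a normal form near $Y$, then prove one lemma for each direction.

\subsection{Normal form}

Let $x$ be any smooth defining function of $Y$, and put $\hat g=|dx|_{\bar g}^2\,\bar g$. Then $|dx|_{\hat g}=1$, and the gradient flow of $x$ gives a collar $[0,x_0]\times Y$, $x_0<\frac12$, on which
\[
g=\Omega^2\hat g,\qquad\hat g=dx^2+\gamma_x .
\]
Set $w=\Omega/N$ and $\tau=(q+1)/2$. The functions $x^{-q}\Omega$ and $x^{-2\tau}w$ are smooth and positive up to $Y$. Note that $\tau>\frac12$ and $p<2\tau+1<4\tau$.

We use two standard facts. The first is conformal covariance, $\cD_g=\Omega^{-2}\cD_{\hat g}\Omega$ \cite{Hit}. For the second, identify spinors along the $x$-lines by parallel transport, and let $\mathsf n=\cl_{\hat g}(dx)$ and $j=(\det\gamma_x/\det\gamma_0)^{1/2}$. Then $j^{1/2}\cD_{\hat g}j^{-1/2}=\mathsf n(\partial_x+A)$, where $A=A_x$ is a smooth family of symmetric Dirac-type operators in the fixed space $L^2(Y,\gamma_0)$; see \cite[\S3]{BGM}.

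In terms of $\Psi=\Omega(jN)^{1/2}(\psi_1,\mathsf n^{-1}\psi_2)$, the squared norm on the collar is $\int w|\Psi|^2dx\,d{\rm vol}_{\gamma_0}$, and \eqref{H} becomes
\begin{equation}\label{NF}
H=\frac1w\begin{bmatrix}\Omega&-\partial_x+A+a+\Gamma^*\\ \partial_x+A+a+\Gamma&-\Omega\end{bmatrix}-e\phi ,
\end{equation}
with $a=-\mu_a\rho\,\partial_x\phi$ and $\Gamma=-\mu_a\rho\,\mathsf n^{-1}\cl_{\hat g}(d_Y\phi)$. Both $x^pa$ and $x^{p-1}\Gamma$ are smooth up to $Y$. If $p=1$, then $xa=\mu_a\Phi$ on $Y$. Up to sign, the boundary term of Green's formula at level $x$ is
\begin{equation}\label{green}
[\Psi,\tilde\Psi](x)=\la\Psi_1,\tilde\Psi_2\ra_Y-\la\Psi_2,\tilde\Psi_1\ra_Y .
\end{equation}
Below, $\|\cdot\|_s$ is the norm of $H^s(Y)$, and $\|\cdot\|$ is the unweighted $L^2$ norm on the collar.

\subsection{Unshielded singularities}

\begin{lemm}\label{lem:open}
If some component $Y$ is not shielded, $H$ has deficiency indices $(\infty,\infty)$.
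\end{lemm}

\begin{proof}
Let $\nu=\mu_a\Phi|_Y$ if $p=1$, and $\nu=0$ otherwise. There is a point $y_0\in Y$ at which $\nu_0:=\nu(y_0)$ satisfies $|\nu_0|<\tau+\frac12$. We have $p\le1$ or $\mu_a=0$, and also $2\tau-p>-1$. Therefore
\[
H=\frac1w\begin{bmatrix}0&-1\\1&0\end{bmatrix}\Big(\partial_x+\frac\nu x\sigma_3-L\Big),
\]
where $L$ is a first-order differential operator along $Y$ whose coefficients, with all tangential derivatives, are $O(x^{\delta-1})$ for some $\delta>0$.

Choose $0<\epsilon<\delta/4$ with $|\nu_0|+\epsilon<\tau+\frac12$, and a closed disk $Y_0$ around $y_0$ on which $|\nu-\nu_0|\le\epsilon/2$. On $Y_0$, the function $\theta^{\pm\nu}$ and each of its tangential derivatives are bounded by $C\theta^{\pm\nu_0}\max(\theta,1/\theta)^\epsilon$ for all $\theta>0$. Let $\cO(s)$ consist of the smooth sections supported in $(0,x_0]\times Y_0$ which are $O(x^s)$ together with all tangential derivatives.

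For $F\in\cO(s-1)$ the equation $(\partial_x\pm\nu/x)\varphi=F$ has the solution
\[
\varphi(x)=\int_b^x(x'/x)^{\pm\nu}F(x')\,dx',\qquad
b=\begin{cases}0&\text{if }s\pm\nu_0>\epsilon,\\x_0&\text{otherwise.}\end{cases}
\]
The substitution $x'=\theta x$ shows that $\varphi\in\cO(s-2\epsilon)$ in both cases.

For smooth spinors $\xi,\tilde\xi$ supported in $Y_0$, start from
\[
\Psi^{(0)}=(x^{-\nu}\xi,0)\in\cO(-\nu_0-\epsilon),\qquad
\tilde\Psi^{(0)}=(0,x^{\nu}\tilde\xi)\in\cO(\nu_0-\epsilon).
\]
Solve $(\partial_x+\frac\nu x\sigma_3)\Psi^{(i+1)}=L\Psi^{(i)}$ recursively, and likewise for $\tilde\Psi^{(i)}$. Each step raises the order by $\delta-2\epsilon$. Let $\Psi=\chi\sum_{i\le n}\Psi^{(i)}$ and $\tilde\Psi=\chi\sum_{i\le n}\tilde\Psi^{(i)}$, where the smooth cutoff $\chi(x)$ equals $1$ near $0$ and $0$ near $x_0$.

Both sections have finite norm, since $2\tau-2|\nu_0|-2\epsilon>-1$. Near $Y$ we have $|H\Psi|=w^{-1}|L\Psi^{(n)}|$, which is bounded for large $n$, and similarly for $\tilde\Psi$. So both lie in the domain of $H^*$. Moreover,
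\[
[\Psi,\tilde\Psi](x)=\la\xi,\tilde\xi\ra_Y+O(x^{\delta-4\epsilon}).
\]
The form $\la H^*\cdot,\cdot\ra-\la\cdot,H^*\cdot\ra$ thus has infinite rank, so the sum of the deficiency indices is infinite. The two indices are equal, because the quaternionic structure of spinors in three dimensions is antiunitary and commutes with \eqref{H}.
\end{proof}

\subsection{Shielded singularities}

\begin{lemm}\label{lem:flux}
Let $Y$ be shielded, and let $\Psi$ be a smooth solution of finite norm of $H\Psi=\lambda\Psi$, $\lambda=\pm i$. Then, for the defining function $x=\rho|\Phi|^{-1/p}$, we have $[\Psi,\Psi](x)\to0$ as $x\searrow0$.
\end{lemm}

\begin{proof}
With this $x$ we have $\phi=\phi_Y\pm x^{-p}$. So $\Gamma=0$, and $x^pa$ has no zeros. The substitution $\Psi\mapsto(\Psi_2,-\Psi_1)$ preserves \eqref{green} and reverses the signs of $A$, $a$ and $\Omega$ in \eqref{NF}. We may therefore assume $a>0$. With $\Psi=(v,z)$ and $B=A+a$, the equation is
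\begin{equation}\label{sys}
(\partial_x+B)v=b_1z,\qquad(-\partial_x+B)z=b_2v,\qquad x^\tau v,\ x^\tau z\in L^2 .
\end{equation}
Here $b_i=\lambda w+V_i$ with real functions $V_i=ew\phi\pm\Omega$. As $p\ge1$, the $b_i$ and $V_i$ are $O(x^{2\tau-p})$ together with their tangential derivatives, and $\partial_xb_i=O(x^{2\tau-p-1})$.

We show that $v$ decays, and that $z$ improves at the cost of one tangential derivative. A commutator estimate then shows that the flux vanishes. We shrink $x_0$ where needed, and $\chi$ is a cutoff as above.

\emph{Step 1: a Hardy inequality.} For smooth real $h$ and smooth $\varphi$ compactly supported in the open collar,
\begin{equation}\label{hardy}
\|(\partial_x+A+h)\varphi\|^2\ge\int\Big(\frac1{4x^2}-\partial_xh-C\big(1+\max_Y|h(x,\cdot)|\big)\Big)|\varphi|^2 ,
\end{equation}
with $C$ independent of $h$. Indeed, the left side equals
\[
\|\partial_x\varphi\|^2+\|(A+h)\varphi\|^2-\la\varphi,(\partial_xA+\partial_xh)\varphi\ra .
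\]
Use Hardy's inequality on the first term. Ellipticity of $A$ gives
\[
\|(\partial_xA)\varphi\|_0\le C\|(A+h)\varphi\|_0+C\big(1+\max_Y|h|\big)\|\varphi\|_0,
\]
and \eqref{hardy} follows from Young's inequality. If $h$ is smooth up to $Y$, then \eqref{hardy} extends to $\varphi\in H_0^1$ by density.

\emph{Step 2: $x^{-\tau}v\in L^2$ when $p=1$.} Let $\nu=(xa)|_Y$. Shielding means $\nu\ge\tau+\frac12$. Hence $v_0:=\chi x^\nu v$ satisfies $x^{-1/2}v_0\in L^2$, and
\[
(\partial_x+A)v_0=x^\nu(\chi b_1z+\chi'v)+O(|\log x|)v_0\in L^2 .
\]
By the Cauchy--Schwarz inequality,
\[
\delta^{-1}\int_{\{x<2\delta\}}|v_0|\le C\|x^{-1/2}v_0\|_{L^2(\{x<2\delta\})}\to0\qquad(\delta\to0).
\]
Extend $A$ smoothly, and $v_0$ by zero, to small $x<0$. Cutting off at $x\asymp\delta$ and using this limit shows that $(\partial_x+A)v_0\in L^2$ holds across $Y$ in the sense of distributions. By elliptic regularity the extension is in $H^1$, so $v_0\in H^1_0$.

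For $0<\epsilon<\frac12$ apply \eqref{hardy} to
\[
\varphi=(x+\epsilon)^{1-\tau-\nu}v_0,\qquad h=\frac{\nu+\tau-1}{x+\epsilon}.
\]
We have $0<h\le C/x$ and $\partial_xh\le0$. Moreover,
\[
|(\partial_x+A+h)\varphi|\le Cx^\tau|z|+x^{1-\tau}|\chi'v|+C|\log x||\varphi| ,
\]
with $C$ independent of $\epsilon$. For small $x_0$ the last term is absorbed, so $\|\varphi/x\|$ is bounded uniformly in $\epsilon$. Letting $\epsilon\to0$ gives $\chi x^{-\tau}v\in L^2$.

\emph{Step 3: $x^{-\tau}v\in L^2$ when $p>1$.} Here we pass to a second-order equation, an idea used in flat space in \cite{GST}. Put $T=\partial_x+B$ and $T^\dagger=-\partial_x+B$. For small $x_0$, \eqref{hardy} with $h=a$ gives $\|T\varphi\|^2\ge c_0\|x^{-(p+1)/2}\varphi\|^2$. For real $\omega\in C_c^\infty(0,x_0)$ it follows that
\begin{equation}\label{ims}
c_0\|x^{-(p+1)/2}\omega v\|^2\le\|T(\omega v)\|^2=\operatorname{Re}\la\omega^2v,T^\dagger Tv\ra+\|\omega'v\|^2 .
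\end{equation}
By \eqref{sys}, $T^\dagger Tv=b_1b_2v+[T^\dagger,b_1]z$, and so
\[
|T^\dagger Tv|\le Cx^{4\tau-2p}|v|+Cx^{2\tau-p-1}|z| .
\]
Take $\omega=\chi\,x^{(p+1)/2-\tau}\big(x/(x+\epsilon)\big)^{2\tau}$ and $v_\epsilon=x^{-(p+1)/2}\omega v$. Since $x^\tau v\in L^2$, both $v_\epsilon$ and $\omega v/x$ are in $L^2$. Cutting $\omega$ off at $x\asymp\delta$ and letting $\delta\to0$ in \eqref{ims} therefore yields
\[
c_0\|v_\epsilon\|^2\le C\big(x_0^{4\tau+1-p}+x_0^{p-1}\big)\|v_\epsilon\|^2
+C\|v_\epsilon\|\,\|x^\tau z\|+2\|x^{(p+1)/2-\tau}\chi'v\|^2 ,
\]
with $C$ independent of $\epsilon$ and $x_0$. For small $x_0$ this bounds $\|v_\epsilon\|$ uniformly. Let $\epsilon\to0$.

\emph{Step 4: $x^{\tau-p}\|z\|_{-1}\in L^2(0,x_0)$.} We have $\partial_xz-az=F$ with $F:=Az-b_2v$. By Steps 2 and 3 and $p<4\tau$, the function $x^\tau\|F\|_{-1}$ is square integrable. Also,
\[
z(x)=\ex^{-\int_x^{x_0}a}z(x_0)-\int_x^{x_0}\ex^{-\int_x^sa}F(s)\,ds .
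\]
Put $\Theta=\int_x^s\theta^{-p}d\theta$, and fix $0<c_1<\inf x^pa$. For $p=1$ and small $x_0$ we can and do take $c_1=1$, because $\nu>1$. The function $\exp(-\int_x^sa)$ has $C^1(Y)$ norm at most $C\ex^{-c_1\Theta}$. By duality the same bound holds for its norm as a multiplier on $H^{-1}(Y)$. Consequently
\[
x^{\tau-p}\|z(x)\|_{-1}\le C\,\mathcal K(x,x_0)+C\int_x^{x_0}\mathcal K(x,s)\,s^\tau\|F(s)\|_{-1}\,ds ,
\]
where $\mathcal K(x,s)=x^{-p}(x/s)^\tau\ex^{-c_1\Theta}$.

We have $\log(s/x)\le x_0^{p-1}\Theta$. We also have $(p-\frac12)x_0^{p-1}\le c_1/2$, for $p=1$ by the choice of $c_1$ and for $p>1$ if $x_0$ is small. Since $\tau>\frac12$, it follows that
\[
\mathcal K(x,s)\le\min\big\{x^{-p}\ex^{-c_1\Theta},\ s^{-p}\ex^{-c_1\Theta/2}\big\}.
\]
So $\mathcal K(\cdot,x_0)$ is bounded, $\int_0^s\mathcal K\,dx\le1/c_1$, and $\int_x^{x_0}\mathcal K\,ds\le2/c_1$. Schur's test proves the claim.

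\emph{Step 5: the flux.} We now know that
\[
\Xi:=x^{-\tau}\|v\|_0+x^\tau\|z\|_0+x^{\tau-p}\|z\|_{-1}\in L^2(0,x_0).
\]
We use a tangential version of Friedrichs' mollifier argument \cite{Fr}. Let $M_\epsilon=(1+\epsilon A_0^2)^{-1}$ for $0<\epsilon\le1$. The maps $\sqrt\epsilon M_\epsilon:H^s(Y)\to H^{s+1}(Y)$ are uniformly bounded. For a differential operator $Z$ on $Y$ we have $[M_\epsilon,Z]=-\epsilon M_\epsilon[A_0^2,Z]M_\epsilon$. The order of $[A_0^2,Z]$ exceeds that of $Z$ by at most one, since $A_0^2$ has a scalar principal symbol. Hence, uniformly in $\epsilon$ and $x$, and for every smooth function $h$,
\begin{equation}\label{comm}
\|[M_\epsilon,A_x]z\|_0\le C\|z\|_0,\qquad
\|[M_\epsilon,h]z\|_0\le C\|h\|_{C^3(Y)}\|z\|_{-1}.
\end{equation}
Put $\cF=\im\la v,z\ra_Y$ and $\cF_\epsilon=\im\la v,M_\epsilon z\ra_Y$. By \eqref{sys},
\[
\cF_\epsilon'=\im\big(\la v,[M_\epsilon,B]z\ra_Y+\la b_1z,M_\epsilon z\ra_Y-\la v,M_\epsilon b_2v\ra_Y\big).
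\]
As $V_1$ is real, $2|\im\la V_1z,M_\epsilon z\ra_Y|=|\la z,[M_\epsilon,V_1]z\ra_Y|$. So \eqref{comm} gives
\begin{align*}
|\cF_\epsilon'|\le C\big(&\|v\|_0\|z\|_0+x^{-p}\|v\|_0\|z\|_{-1}+x^{2\tau-p}\|z\|_0\|z\|_{-1}\\
&+x^{2\tau}\|z\|_0^2+x^{2\tau-p}\|v\|_0^2\big)\le C\,\Xi^2 ,
\end{align*}
uniformly in $\epsilon$. In particular $\cF_\epsilon(0^+)$ exists. This limit is zero, because
$|\cF_\epsilon|\le C_\epsilon\|v\|_0\|z\|_{-1}\le C_\epsilon x^p\Xi^2$ and $x^{-p}$ is not integrable. Thus $|\cF_\epsilon(x)|\le C\int_0^x\Xi^2$. Letting $\epsilon\to0$ gives the same bound for $\cF(x)$. Since $[\Psi,\Psi]=2i\cF$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nosym}]
By Lemma~\ref{lem:open} we may assume that all components are shielded. Let $H^*\psi=\pm i\psi$. Then $\psi$ is smooth by ellipticity. Completeness provides Lipschitz cutoffs $0\le\chi_n\nearrow1$ which equal $1$ on the collars, have compact support in $\Sigma\cup\partial\Sigma$, and satisfy $N|d\chi_n|_g\le1/n$. Apply Green's formula to $\psi$ and $\chi_n\psi$. The boundary terms vanish by Lemma~\ref{lem:flux}, and there remains
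$2\int_\Sigma\chi_n|\psi|^2\le n^{-1}\int_\Sigma|\psi|^2$. Hence $\psi=0$.
\end{proof}

\subsection{Universality of the threshold}

Consider now a static solution of Einstein's equations with a vacuum law \eqref{law}. The displacement field $D$ is $C^1$ and divergence-free. Its flux through the level surfaces of $\rho$ near a component $Y$ is therefore constant, and equals $4\pi$ times the \emph{charge} of $Y$. The stress tensor is $4\pi T_{ij}=(E\cdot D-\zeta)g_{ij}-E_iD_j$. Of Einstein's equations we need only the Hamiltonian constraint and the lapse equation,
\begin{equation}\label{einstein}
\operatorname{Scal}_g=4G\zeta(u),\qquad\Delta_gN=2GN\big(2u\zeta'(u)-\zeta(u)\big).
\end{equation}

\begin{thm}\label{th:univ}
Let such a solution satisfy Assumptions~\ref{assG}, and let every boundary component have non-zero charge. Then $H$ is essentially self-adjoint if and only if $\kappa\mu_a^2\ge\frac94G$.
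\end{thm}

\begin{proof}
Fix $Y$ and put $\varpi=|d\rho|^2_{\bar g}>0$. In three dimensions, $g=\rho^{2q}\bar g$ gives
\begin{align*}
\operatorname{Scal}_g&=\rho^{-2q}\big(\operatorname{Scal}_{\bar g}-4q\Delta_{\bar g}\log\rho-2q^2|d\log\rho|_{\bar g}^2\big),\\
\Delta_gN&=\rho^{-3q}\operatorname{div}_{\bar g}\big(\rho^q\,\nabla_{\bar g}\rho^{-1}\big).
\end{align*}
So \eqref{einstein} and $E=-\rho\,d\phi$ yield
\begin{align}
2G\zeta&=\rho^{-2q-2}\big(q(2-q)\varpi+O(\rho)\big),\label{e1}\\
2G(2u\zeta'-\zeta)&=\rho^{-2q-2}\big((2-q)\varpi+O(\rho)\big),\label{e2}\\
2u\zeta'^2=|E|_g^2&=\rho^{-2q-2p}\big(p^2\Phi^2\varpi+O(\rho)\big).\label{e3}
\end{align}

Suppose $\kappa=0$. If $Y$ were shielded, \eqref{e3} would give $|E|_g^2\ge c_0\rho^{-2q-2}$. Then $u\to\infty$ at $Y$, as $\zeta'\le1$. But \eqref{law} and \eqref{e1} would now give $|E|_g^2\le2\zeta\cdot\zeta/u=o(\rho^{-2q-2})$. So $Y$ is not shielded, whatever $\mu_a$.

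Suppose $\kappa>0$, so that $\kappa u\le\zeta\le u$. By \eqref{e1}, $q\le2$. If $q=2$, then $|D|=O(\rho^{-5/2})$, while the level surfaces have area $O(\rho^4)$, and the charge would vanish. Hence $q<2$ and $u\to\infty$ at $Y$. Along a curve ending on $Y$ the function $u$ takes all large values. Dividing \eqref{e2} by \eqref{e1} therefore shows that
\[
\lim_{u\to\infty}\zeta'(u)=\kappa\,\frac{1+q}{2q}.
\]
By l'H\^opital's rule this limit equals $\kappa$, so $q=1$. Then $G|E|_g^2\sim2G\kappa\zeta\sim\kappa\varpi\rho^{-4}$. Comparison with \eqref{e3} forces $p=1$ and $G\Phi^2=\kappa$ on $Y$. Thus $Y$ is shielded exactly when $|\mu_a|\sqrt{\kappa/G}\ge\frac32$.

In both cases the assertion follows from Theorem~\ref{th:nosym}.
\end{proof}

\section{Summary and outlook}\label{sec:sum}

For a spherical nucleus without horizon, essential self-adjointness is now decided for every vacuum law \eqref{law}, every bare mass, and every $\mu_a$. It is also decided for every spherical BLTP spacetime of negative bare mass. Among the spacetimes of Theorem~\ref{th:univ} the threshold depends on the vacuum law alone, and not on the number, shape, topology, mass, or charge of the singularities. In particular, the constant $\frac32\sqrt G\hbar/c$ of \cite{BMB} is the threshold for all such solutions of the Einstein--Maxwell equations.

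Two limitations remain. Without symmetry we have assumed a smooth conformal boundary, and we do not know an analogue of Theorem~\ref{th:test} for rougher or strongly anisotropic singularities. Also, we have proved nothing about the spectra. It would be interesting to know which of the spectral results of \cite{KTT,KKLT} persist for several nuclei.

\appendix
\section{BLTP spacetimes near the nucleus}

\begin{proof}[Proof of Lemma~\ref{lem:BLTP}]
Put $\xi=\phi_{\rm P}/S$ and $\Pi_*(r)=\max_{[r,r_0]}|\Pi|$. By the last equation in \eqref{BLTP}, $S$ is non-increasing. Integrating the first equation therefore gives
\[
|\xi(r)|\le|\xi(r_0)|+\Pi_*(r)/r .
\]
Since $f^{-2}\le Cr$, the second equation gives
$|\Pi'|=r^2|\xi|/(\ell f)^2\le Cr^2(1+\Pi_*)$. By Gronwall's inequality $\Pi_*$ is bounded. Hence $\Pi=\Pi_0+O(r^3)$ and $\xi=O(1/r)$, which gives the expansion of $E$.

Next, $S'/S=-Gr\xi^2/(\ell^2f^4)=O(r)$, so $N\asymp f$. Finally,
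\[
2m'=\frac{Q^2-\Pi^2}{r^2}-\frac{r^2\xi^2}{\ell^2f^2}=\frac{Q^2-\Pi_0^2}{r^2}+O(r).
\]
Integration gives the expansion of $m$, and $m<0$ near $0$ requires $|\Pi_0|\le|Q|$.
\end{proof}

\end{document}
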